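\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{On Roth's theorem and the Maillet--Baker continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the transcendence criterion of Adamczewski and
Bugeaud for quasi-periodic continued fractions. It does not use the Schmidt
Subspace Theorem. Roth's theorem over a real quadratic field, applied once
to an eigenvector of the repeated block, is enough.
\end{abstract}

\maketitle

\section{Introduction}

Little is known about the continued fraction of a real algebraic number of
degree at least three. Its partial quotients are expected to be unbounded, a
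question that goes back to Khintchine \cite{Kh}. A more accessible aim is to
show that they cannot imitate those of a quadratic irrational for too long.

Maillet \cite{Ma} obtained the first results of this kind. If a block of
partial quotients of $\xi$ is repeated many times in a row, then repeating it
forever produces a quadratic number very near to $\xi$. When $\xi$ is
algebraic, Liouville's inequality limits the number of repetitions. Baker
\cite{Ba} saw that one does much better when these quadratic numbers stay in
one field, since LeVeque's extension \cite{Le} of Roth's theorem \cite{Ro}
then applies. Adamczewski and Bugeaud \cite{AB} went further by means of the
Schmidt Subspace Theorem \cite{Sc}. They proved that, if the denominators of
the convergents grow at most exponentially, a block starting at position $n$
is repeated only $o(n)$ times.

The aim of this note is to show that their theorem lies within reach of
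Baker's approach. A real quadratic field has two real embeddings, and Roth's
theorem can take both into account. We attach to each repetition a single
vector with coordinates in such a field. Under one embedding it approximates
$\xi$ about as well as a convergent does. Under the other it does better, by
a factor exponential in the number of repetitions. The product of the two
errors is then too small for Roth's theorem.

Section \ref{earlier} reviews the known statements and proofs, and Section
\ref{main} gives the form of the criterion that we establish. The tools are
collected in Section \ref{aux}, and the proof occupies Section \ref{proof}.

\section{Earlier results}\label{earlier}

The following notation is fixed once and for all. The sequence
$(a_n)_{n\ge0}$ consists of positive integers and is not eventually periodic.
We put
$$
\xi=[a_0;a_1,a_2,\ldots]
$$
and write $p_n/q_n=[a_0;a_1,\ldots,a_n]$ for the convergents. We are given
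sequences of positive integers $(n_k)_{k\ge0}$, $(r_k)_{k\ge0}$ and
$(\lambda_k)_{k\ge0}$, the first of them strictly increasing, such that
\begin{equation}\label{rep}
a_{m+r_k}=a_m\qquad(n_k\le m\le n_k+(\lambda_k-1)r_k-1).
\end{equation}
Thus $\lambda_k$ consecutive copies of a block of length $r_k$ begin at
position $n_k$. The further condition $n_{k+1}\ge n_k+\lambda_kr_k$, imposed
in \cite{AB}, will not be needed.

Among Baker's results in \cite{Ba}, the one that concerns us is the following.

\begin{theo}[A. Baker]\label{baker}
For every integer $N\ge2$ there is an explicit constant $c(N)$ with the
following property. If $a_n\le N$ for all $n$, if $(r_k)_{k\ge0}$ is bounded,
and if $\limsup_{k\to\infty}\lambda_k/n_k>c(N)$, then $\xi$ is transcendental.
\end{theo}

The constant $c(N)$ exceeds $2$ and tends to infinity with $N$. The main
result of \cite{AB}, Theorem 3.2 there, replaces it by $0$ and allows
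unbounded partial quotients and blocks of any length.

\begin{theo}[Adamczewski and Bugeaud]\label{AB}
If $(q_n^{1/n})_{n\ge1}$ is bounded and
$$
\limsup_{k\to\infty}\frac{\lambda_k}{n_k}>0,
$$
then $\xi$ is transcendental.
\end{theo}

The proof in \cite{AB} uses two different constructions. If the continuants
of the repeated blocks are unbounded, an explicit quadratic polynomial is
estimated at $\xi$ through inequalities between continuants, and Liouville's
inequality concludes. Otherwise one block recurs infinitely often. The mirror
formula then shows that certain ratios $q_m/q_{m-1}$ are very near to a fixed
quadratic number. The Subspace Theorem is applied in $\Q^4$ to the points
$(q_m,q_{m-1},p_m,p_{m-1})$, and the resulting linear relation is excluded by
a passage to the limit.

A second proof comes from Bugeaud's criterion for stammering continued
fractions \cite[Theorem 3.1]{Bu13}, which contains Theorem \ref{AB} and is
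much more general. It requires several applications of the Subspace Theorem.
Maucourant and Simon \cite{MS} have recently carried that criterion over to
cocompact arithmetic Fuchsian groups. Their use of matrices clarifies the
computations, and they too apply the Subspace Theorem with four linear forms.
We know of no earlier proof of Theorem \ref{AB} that avoids the Subspace
Theorem.

\section{Main result}\label{main}

The two hypotheses of Theorem \ref{AB} enter our argument only through one
consequence, so we state the criterion as follows.

\begin{theo}\label{thm}
With the notation of Section \ref{earlier}, suppose that
\begin{equation}\label{hyp}
\limsup_{k\to\infty}\frac{\lambda_k}{\log q_{n_k}}>0.
\end{equation}
Then $\xi$ is transcendental.
\end{theo}

This contains Theorem \ref{AB} in full, since $\log q_n=O(n)$ when
$(q_n^{1/n})_{n\ge1}$ is bounded.

The proof consists of one construction and one upper bound, inequality
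\eqref{key} below, which is compared first with Liouville's inequality and
then with Roth's theorem. There are no exceptional subspaces to exclude. The
mirror formula, the inequalities between continuants and the exponential
growth of denominators are not used.

Several ideas are borrowed. The quadratic approximants, which appear here in
homogeneous coordinates, are Maillet's. The plan of using Liouville's
inequality to reduce to one quadratic field, and a deeper theorem afterwards,
comes from \cite{Ba} and \cite{AB}. The saving that we draw from the Galois
conjugate corresponds to the factor gained by Bugeaud in
\cite[estimate (3.4)]{Bu13}; the nearness of the approximants to their
conjugates is also exploited in \cite{Bu12}. Finally, using more than one
place in Roth's theorem is a familiar device for expansions in an integer
base, where the additional places are $p$-adic; see \cite{FM}. What we add is
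the remark that this saving makes Roth's theorem sufficient for Theorem
\ref{AB}, together with the eigenvector computation that yields \eqref{key}.

\section{Auxiliary results}\label{aux}

If $F\subset\mathbb{R}$ is a quadratic field, $\cO_F$ is its ring of integers
and a prime denotes Galois conjugation, applied to vectors coordinatewise.
For a real column vector $\bz=(x,y)^{\mathsf T}$ we set
$$
\|\bz\|=\max\{|x|,|y|\},\qquad L(\bz)=x-\xi y.
$$
If $\bz\in\cO_F^2$ and $y\ne0$, the height of $x/y$ relative to $F$, that is,
the square of its absolute Weil height, is
\begin{equation}\label{height}
H_F(x/y)=\frac{\|\bz\|\,\|\bz'\|}{\mathrm{N}(x\cO_F+y\cO_F)}
\le\|\bz\|\,\|\bz'\|.
\end{equation}

Our only deep tool is Roth's theorem for number fields, in its textbook form
\cite[Chapter 7, Theorem 1.1]{La}, \cite[Theorem 6.2.3]{BG}. We state it for
the two real places of $F$, with the same target at both.

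\begin{theo}[Roth, Lang]\label{roth}
Let $F$ be a real quadratic field, $\alpha$ a real algebraic number and
$\eps>0$. Then all but finitely many $\gamma\in F$ satisfy
$$
\min\{1,|\alpha-\gamma|\}\cdot\min\{1,|\alpha-\gamma'|\}
>H_F(\gamma)^{-2-\eps}.
$$
\end{theo}

Our first lemma restates the inequalities of Liouville and Roth with
denominators cleared.

\begin{lem}\label{lower}
Suppose that $\xi$ is algebraic of degree $d\ge3$. Let $F$ be a real
quadratic field, let $\bz\in\cO_F^2$ be nonzero, let
$X\ge\max\{\|\bz\|,\|\bz'\|\}$ and let $\eps>0$. Then
\begin{align}
|L(\bz)L(\bz')|&\ge c_1X^{2-2d},\label{liou}\\
|L(\bz)L(\bz')|&\ge c_2X^{-2-2\eps},\label{rothh}
\end{align}
where $c_1>0$ depends only on $\xi$, and $c_2>0$ only on $\xi$, $F$ and $\eps$.
\end{lem}

\begin{proof}
Write $\bz=(x,y)^{\mathsf T}$. We have $L(\bz)L(\bz')=P(\xi)$, where
$P(T)=(x-Ty)(x'-Ty')$ is a nonzero polynomial of degree at most $2$ whose
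coefficients are rational integers bounded by $2X^2$. Fix an integer $D\ge1$
such that $D\xi$ is an algebraic integer. Then $D^2P(\xi)$ is a nonzero
integer of $\Q(\xi)$, so its norm has absolute value at least $1$. Its images
under the other $d-1$ embeddings of $\Q(\xi)$ are $O_\xi(X^2)$. This gives
\eqref{liou}.

If $y=0$, then $X^2\ge|xx'|=|L(\bz)L(\bz')|\ge1$ and \eqref{rothh} is clear.
Otherwise put $\gamma=x/y$ and $\mu=\min\{1,|\xi-\gamma|\}$. From
$\mu|y|\le|L(\bz)|$ and $|x|\le|L(\bz)|+\xi|y|$ we get
$\mu\|\bz\|\le(1+\xi)|L(\bz)|$. The same holds for $\bz'$, with $\gamma'$ in
place of $\gamma$. Multiply these two inequalities, and apply Theorem
\ref{roth} and \eqref{height}. Since $\xi\notin F$, the finitely many
exceptional $\gamma$ only affect the constant, and we obtain
$$
|L(\bz)L(\bz')|\ge c_2\,(\|\bz\|\,\|\bz'\|)^{-1-\eps}\ge c_2X^{-2-2\eps},
$$
as required.
\end{proof}

From the theory of continued fractions (see \cite{Kh}) we take the inequality
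$|p_j-\xi q_j|<1/q_{j+1}$ and the recurrence for the convergents, which we
write as
$$
M_m:=A_0A_1\cdots A_{m-1}
=\begin{pmatrix}p_{m-1}&p_{m-2}\\ q_{m-1}&q_{m-2}\end{pmatrix},
\qquad\text{where }A_j=\begin{pmatrix}a_j&1\\1&0\end{pmatrix}.
$$
As $0<p_j\le(a_0+1)q_j$, it follows that, for all $m\ge2$ and
$\bw\in\mathbb{R}^2$,
\begin{equation}\label{cf}
|L(M_m\bw)|\le\frac{2\|\bw\|}{q_{m-1}},\qquad
\|M_m\bw\|\le2(a_0+1)\,q_{m-1}\|\bw\|.
\end{equation}

Lastly, we recall the classical unit attached to a block of partial quotients.

\begin{lem}\label{unit}
A product $B$ of $r\ge1$ matrices $A_j$ has an eigenvalue $\theta>1$ which is
a quadratic unit. It has a corresponding eigenvector
$\bw\in\cO_{\Q(\theta)}^2$ with $\|\bw\|,\|\bw'\|\le3\theta$.
\end{lem}

\begin{proof}
Let $t$ be the trace of $B=(b_{ij})$. We have $t\ge1$, and $t\ge3$ if
$r\ge2$. Hence the characteristic polynomial $T^2-tT+(-1)^r$ is negative at
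$T=1$ and has a root $\theta>1$. This root is a unit, so it is irrational,
and $|\theta'|=1/\theta$. The shape of the first and last factors shows that
the first row of $B$ dominates the second, and likewise for the columns. Thus
$0\le b_{ij}\le b_{11}\le t\le2\theta$, and the eigenvector
$\bw=(b_{12},\,\theta-b_{11})^{\mathsf T}$ satisfies the stated bounds.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose that $\xi$ is algebraic. Its expansion is infinite and not eventually
periodic, so its degree $d$ is at least $3$ by Lagrange's theorem. By
\eqref{hyp}, there are a number $C>1$ and an infinite set $\cK$ such that
$n_k\ge2$ and $q_{n_k}\le C^{\lambda_k}$ for $k\in\cK$. In particular
$\lambda_k\to\infty$ along $\cK$. For $k\in\cK$ we write $n,r,\lambda$ for
$n_k,r_k,\lambda_k$, and we put $q=q_{n-1}$, so that $q\le C^\lambda$. The
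constants implied by $\ll$ do not depend on $k$.

Apply Lemma \ref{unit} to $B=A_n\cdots A_{n+r-1}$, and consider the nonzero
vector $\bz=M_n\bw$ of $\cO_{\Q(\theta)}^2$. Condition \eqref{rep} gives
$M_{n+\lambda r}=M_nB^\lambda$, whence
$$
\bz=\theta^{-\lambda}M_{n+\lambda r}\,\bw,\qquad \bz'=M_n\bw'.
$$
Since $q_{n+\lambda r-1}\ge q$, the first inequality of \eqref{cf} gives
$|L(\bz)|\le6\theta^{1-\lambda}/q$ and $|L(\bz')|\le6\theta/q$. Therefore
\begin{equation}\label{key}
|L(\bz)L(\bz')|\le36\,q^{-2}\,\theta^{2-\lambda}.
\end{equation}
By the second inequality of \eqref{cf} with $m=n$, Lemma \ref{lower} applies
to $\bz$ with $X=6(a_0+1)q\theta$.

We first compare \eqref{key} with \eqref{liou}, whose constant does not
depend on the field. This yields
$$
\theta^{\lambda-2d}\ll q^{2d-4}\le C^{(2d-4)\lambda}.
$$
As $\lambda\to\infty$, the numbers $\theta$ are bounded. Each is a root of a
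polynomial $T^2-tT\pm1$ with $t$ an integer and $|t|\le2\theta$, so they take
finitely many values. Replacing $\cK$ by an infinite subset, we may assume
that $\theta$, and hence $F=\Q(\theta)$, does not depend on $k$.

Now choose $\eps>0$ with $C^{2\eps}<\theta$, and compare \eqref{key} with
\eqref{rothh}. This yields
$$
\theta^{\lambda}\ll q^{2\eps}\le(C^{2\eps})^{\lambda},
$$
which is false for large $\lambda$. Hence $\xi$ is transcendental.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B. Adamczewski and Y. Bugeaud,
\emph{On the Maillet--Baker continued fractions},
J. Reine Angew. Math. 606 (2007), 105--121; arXiv:math/0511681.

\bibitem{Ba} A. Baker,
\emph{Continued fractions of transcendental numbers},
Mathematika 9 (1962), 1--8.

\bibitem{BG} E. Bombieri and W. Gubler,
\emph{Heights in Diophantine Geometry},
Cambridge University Press, 2006.

\bibitem{Bu12} Y. Bugeaud,
\emph{Continued fractions with low complexity: transcendence measures and
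quadratic approximation},
Compos. Math. 148 (2012), 718--750.

\bibitem{Bu13} Y. Bugeaud,
\emph{Automatic continued fractions are transcendental or quadratic},
Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 1005--1022; arXiv:1012.1709.

\bibitem{FM} S. Ferenczi and C. Mauduit,
\emph{Transcendence of numbers with a low complexity expansion},
J. Number Theory 67 (1997), 146--161.

\bibitem{Kh} A. Ya. Khintchine,
\emph{Continued Fractions},
University of Chicago Press, 1964.

\bibitem{La} S. Lang,
\emph{Fundamentals of Diophantine Geometry},
Springer, 1983.

\bibitem{Le} W. J. LeVeque,
\emph{Topics in Number Theory}, Vol. II,
Addison-Wesley, 1956.

\bibitem{Ma} E. Maillet,
\emph{Introduction \`a la th\'eorie des nombres transcendants et des
propri\'et\'es arithm\'etiques des fonctions},
Gauthier-Villars, 1906.

\bibitem{MS} F. Maucourant and C.-L. Simon,
\emph{Transcendence of simple geodesics in arithmetic hyperbolic surfaces},
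preprint, arXiv:2612.44563.

\bibitem{Ro} K. F. Roth,
\emph{Rational approximations to algebraic numbers},
Mathematika 2 (1955), 1--20.

\bibitem{Sc} W. M. Schmidt,
\emph{Norm form equations},
Ann. of Math. 96 (1972), 526--551.

\end{thebibliography}

\end{document}
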